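\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage[margin=32mm]{geometry}

\newcommand\ten{\otimes}
\newcommand\eps{\epsilon}
\newcommand\pd{\partial}
\newcommand\by{\times}
\newcommand\co{\colon\thinspace}
\newcommand\Q{\mathbb{Q}}
\newcommand\dd{\mathrm{d}}
\renewcommand\H{\mathrm{H}}
\newcommand\CC{\mathrm{CC}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\DR{\mathrm{DR}}
\newcommand\Pol{\mathrm{Pol}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Comp{\mathrm{Comp}}
\newcommand\Symm{\mathrm{Symm}}
\newcommand\gr{\mathrm{gr}}
\newcommand\id{\mathrm{id}}
\newcommand\nd{\mathrm{nondeg}}
\newcommand\mmc{\underline{\mathrm{MC}}}
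\newcommand\hTot{\widehat{\mathrm{Tot}}\,}
\newcommand\hHom{\widehat{\mathrm{Hom}}}
\newcommand\cHom{\mathcal{H}\!\mathit{om}}
\newcommand\Lim{\varprojlim}
\newcommand\oR{\mathbf{R}}
\newcommand\brh{\llbracket\hbar\rrbracket}
\newcommand\brhh{\llbracket\hbar^2\rrbracket}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\begin{abstract}
We give an elementary proof of Pridham's theorem that self-dual deformation quantisations of a $0$-shifted symplectic structure on a derived Artin $N$-stack exist, and are parametrised by even power series in de Rham cohomology. The earlier proofs rest on Deligne's conjecture and on formality of the $E_2$ operad. We use neither. After passing to jets, the de Rham complex lies in the centre of the Hochschild Lie algebra, and the theorem reduces to invertibility of $\hbar\,\pd/\pd\hbar$ on positive powers of $\hbar$. The resulting parametrisation involves no choices.
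\end{abstract}

\title[Quantisation without associators]{Quantising unshifted symplectic derived Artin stacks without associators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A $0$-shifted symplectic structure on a derived Artin stack $\fX$ amounts to a non-degenerate $0$-shifted Poisson structure \cite{Pri1,CPTVV}. To quantise it is to deform the structure sheaf, as a curved $A_\infty$-algebra, in the direction of the Poisson bracket. Pridham proved that this is always possible \cite[Theorems 2.20 and 3.13]{Pri2}. He showed that non-degenerate quantisations are classified by their first-order part together with a de Rham power series, and that for self-dual quantisations there is an equivalence of spaces
\[
 Q\cP(\fX,0)^{\nd,sd}\simeq \cP(\fX,0)^{\nd}\by \mmc(\hbar^2\DR(\fX)\brhh[1]).
\]

That proof begins by replacing the Hochschild complex with a dg Gerstenhaber algebra. So does the later proof in \cite{Pri3}, which also covers degenerate Poisson structures. This step requires the solution of Deligne's conjecture and the formality of $E_2$, hence a Drinfeld associator. The classical constructions \cite{DWL,Fed,Del,BK} need nothing of the kind, but they rely on the Weyl algebra as a local model. The proof below uses neither an associator nor a local model. Its ingredients are the Hochschild--Kostant--Rosenberg (HKR) theorem, the formal Poincar\'e lemma, and lifting of Maurer--Cartan elements along abelian extensions.

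The argument is as follows. We replace the Hochschild complex of an algebra $A$ with the equivalent complex $\cL$ of cochains on the de Rham complex of its jets, linear over differential forms. Forms are scalars for these cochains, so $\DR(A)$ is \emph{central} in $\cL$. After twisting by a non-degenerate Poisson structure, this central subcomplex carries all the cohomology (Proposition \ref{centreprop}). Hence for each non-degenerate quantisation $\Delta$, the equation
\begin{equation}\label{compat}
 \hbar\frac{\pd\Delta}{\pd\hbar}=\theta+D\eta+[\Delta,\eta],
\end{equation}
with $D$ the differential and $\theta\in\hbar^{-1}\DR(A)\brh$ a cocycle, has an essentially unique solution $(\eta,\theta)$. Conversely, given $\theta$, we can solve for $(\Delta,\eta)$ order by order. The $j$th step is governed by the operator $\hbar\,\pd/\pd\hbar+[\eta,-]$. We may compute this on the central subcomplex $\hbar^{j-1}\DR(A)$, where it is multiplication by $j-1$. Only $j=1$ causes trouble, and self-duality removes that step.

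Several of these ideas come from earlier work. The spaces of quantisations, the comparison of $\pd\Delta/\pd\hbar$ with a de Rham series, the induction with its factor $j-1$, and the use of self-duality are those of \cite{Pri2}. Rescaling $\hbar$ to kill obstructions goes back to De Wilde--Lecomte \cite{DWL} and Deligne \cite{Del}; see \cite{BR} for algebroids. The case $\theta=0$ of \eqref{compat} is essentially the notion of formal derivation with which \cite{Pri4} quantises \emph{exact} symplectic structures on derived stacks. Algebraic symplectic forms need not be exact even \'etale locally, and the central term $\theta$ is what allows for this. For a given star product on a manifold, Weinstein and Xu \cite{WX} observed that Hochschild cochains on jets relate Hochschild and de Rham cohomology, and they computed the class of $\pd\Delta/\pd\hbar$. Jets are used for gerbes in \cite{BGNT}, and working linearly over de Rham forms is the principle of formal localisation in \cite{CPTVV}. Our contribution is to show that centrality in the jet complex can take the place of $E_2$ formality, for arbitrary derived Artin stacks.

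In \S\ref{jetsn} we recall the definitions and construct $\cL$.

In \S\ref{centresn} we prove the classification for stacky CDGAs (Theorem \ref{localthm}). The statement in \cite{Pri2} also says that certain particular maps, defined using an associator, are equivalences. So as to recover it in full, \S\ref{wsn} treats those maps by the same method. That subsection is not needed for existence or classification.

In \S\ref{stacksn} we pass to derived Artin stacks (Theorem \ref{globalthm}), using the descent formalism of \cite{Pri1} through which the global spaces are defined. Our proofs use only definitions from \cite{Pri2}.

\tableofcontents

\section{Hochschild cochains on jets of stacky derived affines}\label{jetsn}

\subsection{Stacky CDGAs and Maurer--Cartan spaces}

Fix a chain CDGA $R$ over $\Q$. Algebras, differential forms and tensor products of $R$-modules are taken over $R$, and signs follow the Koszul rule. A \emph{stacky CDGA} is a commutative $R$-algebra $A^\bullet_\bullet$ in chain cochain complexes, with cochain differential $\pd$ and chain differential $\delta$. Ours will lie in non-negative cochain degrees. Modules are also chain cochain complexes. We write $\dd$ for the de Rham differential, and $D$ for the total differential of whichever complex is under discussion.

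For a chain cochain complex $V$, set
\[
 (\hTot V)^m:=\bigoplus_{i<0}V^i_{i-m}\oplus\prod_{i\ge0}V^i_{i-m}.
\]
This functor is exact. Put $\hHom_A:=\hTot\cHom_A$, where $\cHom_A$ is the bigraded internal Hom. Elements of $\hHom_A$ are series of homogeneous maps with cochain degrees bounded below, so they can be composed and tensored. The de Rham complex is $\DR(A):=\prod_p\hTot\Omega^p_A[-p]$, with Hodge filtration $F$.

\begin{assumption}\label{ass}
Throughout, $A$ is a stacky CDGA which is cofibrant in the model structure of \cite[Lemma 3.4]{Pri1}, and there is an $N_0$ such that the chain complexes $(\Omega^1_A\ten_AA^0)^i$ are acyclic for $i>N_0$.
\end{assumption}

These are the hypotheses of \cite[\S2]{Pri2}. In this model structure, fibrations are surjections and weak equivalences are levelwise quasi-isomorphisms for $\delta$. Cofibrancy implies that the bigraded algebra underlying $A$ is a retract of a free algebra $R\ten_\Q\Symm_\Q V$, and that each $(\Omega^1_A\ten_AA^0)^i$ is a cofibrant $A^0$-module.

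Let $\fa$ be a pro-nilpotent DGLA, meaning that it has a complete filtration $\fa=\fa^{(1)}\supset\fa^{(2)}\supset\cdots$ by subcomplexes with $[\fa^{(r)},\fa^{(s)}]\subset\fa^{(r+s)}$. The $n$-simplices of its Maurer--Cartan space $\mmc(\fa)$ are the degree $1$ solutions of $Dx+\frac12[x,x]=0$ in $\Lim_r(\fa/\fa^{(r)})\ten_\Q\Omega^\bullet(\Delta^n)$. We write $D_x:=D+[x,-]$. The following facts are standard \cite{Hin,Get,DR}.
\begin{itemize}
\item $\mmc$ sends filtered quasi-isomorphisms to weak equivalences.
\item $\mmc$ sends filtered surjections (maps surjective on each step of the filtration) to Kan fibrations.
\item $\pi_0\mmc(\fa)$ is the set of gauge equivalence classes, and $\pi_i\mmc(\fa)\cong\H^{1-i}(\fa)$ if $\fa$ is abelian.
\end{itemize}

\begin{lemma}\label{liftlemma}
Let $\fa\to\fb$ be a filtered surjection with abelian kernel $\fk$, and let $x\in\fb^1$ be a Maurer--Cartan element. If $(\fk,D_x)$ is acyclic, then the fibre of the fibration $\mmc(\fa)\to\mmc(\fb)$ over $x$ is contractible, and in particular non-empty.
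\end{lemma}
\begin{proof}
The differential $D_x$ on $\fk$ is defined by any lift $\tilde x\in\fa^1$ of $x$. The curvature $D\tilde x+\frac12[\tilde x,\tilde x]\in\fk^2$ is $D_x$-closed by the Bianchi identity, and adding $k\in\fk^1$ to $\tilde x$ changes it by $D_xk$. We may therefore choose $\tilde x$ with zero curvature. Translation by $\tilde x$ then identifies the fibre with the contractible space $\mmc(\fk,D_x)$.
\end{proof}

\subsection{Polydifferential operators}

\begin{definition}
For an $A$-module $M$, let
\[
 \CC^n(A,M):=\hHom_R(A^{\ten n},M)=\hHom_A(A\ten A^{\ten n},M),
\]
with Hochschild differential $b$. Let $J_n$ be the kernel of the product $A\ten A^{\ten n}\to A$. A cochain is \emph{polydifferential} if it kills some power of $J_n$, and \emph{normalised} if it vanishes whenever one of its $n$ arguments is $1$. The cochains with both properties form a subcomplex $\cD^\bullet(A,M)$. We omit $M$ from the notation when $M=A$.

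For any such double complex $K$, let $F_pK$ be the total complex of the good truncation
\[
 K^0\xrightarrow{b}\cdots\xrightarrow{b}K^{p-1}\xrightarrow{b}\ker(b\co K^p\to K^{p+1}).
\]
\end{definition}

We need the following form of the HKR theorem.

\begin{lemma}\label{HKR}
For $K=\CC$ or $\cD$, antisymmetrisation gives isomorphisms
\[
 \H^n(K^\bullet(A,M),b)\cong\hHom_A(\Omega^n_A,M).
\]
The functors $K^n(A,-)$ and $F_pK(A,-)$ are exact, and $F_p\cD(A,M)\to F_p\CC(A,M)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The isomorphisms and the exactness statements do not involve $\pd$ or $\delta$, and pass to retracts, so take $A=R\ten_\Q\Symm_\Q V$. Let $U$ be the simplicial vector space of reduced rational chains on the simplicial circle. The Hochschild simplicial algebra is then
\[
 A\ten A^{\ten\bullet}=A\ten_\Q\Symm_\Q(V\ten_\Q U),
\]
and $J^r_\bullet$ is the sum of the terms of symmetric degree at least $r$. By the Eilenberg--Zilber theorem, $\Symm^s(V\ten_\Q U)$ has homology $\Lambda^sV$, in simplicial degree $s$. Thus $(A\ten A^{\ten\bullet})/J^r_\bullet$ is levelwise free over $A$ and chain homotopy equivalent to $\bigoplus_{s<r}\Omega^s_A[s]$. The same holds for $r=\infty$, with $J^\infty:=0$.

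Now apply $\hHom_A(-,M)$. For $\cD$, take the union over finite $r$ and pass to normalised cochains, which form a natural direct summand with the same cohomology. This gives the isomorphisms and exactness of $K^n$. As $K^n$ and $\H^n$ are exact in $M$, induction on $n$ shows that the functors of $b$-coboundaries and $b$-cocycles are exact. Hence so is $F_pK$.

Finally, $F_p\cD\to F_p\CC$ comes from a map of double complexes with finitely many columns which is an isomorphism on $b$-cohomology.
\end{proof}

Recall from \cite{Ger} that insertion of cochains into one another gives a bracket making $\CC(A)[1]$ a DGLA, and that together with the cup product it makes $b$-cohomology a Gerstenhaber algebra. Under Lemma \ref{HKR}, these operations become the Schouten bracket and wedge product of multiderivations. Since $b$ is a derivation of the bracket, $[F_p,F_q]\subset F_{p+q-1}$. Reversal of arguments,
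\[
 i(f)(a_1,\ldots,a_n):=-(-1)^{n(n+1)/2}(\pm)f(a_n,\ldots,a_1)
\]
with $\pm$ the Koszul sign, is an involution of this DGLA \cite[\S2.1]{Bra}. It multiplies antisymmetric $p$-cochains by $-(-1)^{p(p+1)/2+p(p-1)/2}=(-1)^{p-1}$. All of these operations preserve $\cD(A)$.

\subsection{The jet complex}

\begin{definition}
Regard $\Omega:=\bigoplus_p\Omega^p_A$ as a stacky CDGA, with form degree counted as negative chain degree and with chain differential $\delta+\dd$. Set
\[
 P:=\Omega\ten A,\qquad I:=\ker(P\to A),
\]
where $P\to A$ kills forms of positive degree and multiplies the two copies of $A$. Then $I$ is a differential ideal. We make $P$ an $\Omega$-algebra through the first factor, and an $A$-algebra through the \emph{second}.
\end{definition}

Thus $\Lim_kP/I^k$ is the de Rham complex of the jet bundle with its canonical flat connection. The next lemma is the formal Poincar\'e lemma.

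\begin{lemma}\label{poincare}
Let $\Phi$ be an exact dg functor from $A$-modules to complexes, such as $F_p\cD(A,-)$, $\hHom_A(\Omega^p_A,-)$ or $\hTot(-\ten_A\Omega^p_A)$. Then $\Phi(A)\to\Lim_k\Phi(P/I^k)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The module $I/I^2$ is the sum of two copies of $\Omega^1_A$, generated by the elements $y(a):=a\ten1-1\ten a$ and $\dd y(a)=\dd a\ten1$ respectively. The map $\Symm_A(I/I^2)\to\bigoplus_kI^k/I^{k+1}$ is an isomorphism. Indeed, if $A$ is free on generators $v$, then $P$ is free over $A$ on the $y(v)$ and $\dd y(v)$, and the general case is a retract of this one.

Let $h$ be the $A$-linear derivation of $\Symm_A(I/I^2)$ with $h(\dd y(a))=y(a)$ and $h(y(a))=0$. It anticommutes with $\pd$ and $\delta$, and $\dd h+h\dd=k$ on $I^k/I^{k+1}$. Hence $\Phi(I^k/I^{k+1})$ is contractible for $k\ge1$. By exactness, the $\Phi(I/I^k)$ form a tower of surjections of acyclic complexes, whose limit is therefore acyclic. Since $P/I^k=A\oplus I/I^k$, the lemma follows.
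\end{proof}

\begin{definition}
Set $\cL^n(A):=\Lim_k\cD^n(A,P/I^k)$. Since $\Omega^{\ge k}\subset I^k$, the map $\Omega\to P$ induces a map $c\co\DR(A)\to\cL^0(A)=F_0\cL(A)$.
\end{definition}

\begin{proposition}\label{jetprop}
The bracket, cup product and involution $i$ extend to $\cL(A)$, where they satisfy the usual identities. The maps
\[
 \CC(A)\leftarrow\cD(A)\to\cL(A)
\]
preserve these operations and are quasi-isomorphisms on each $F_p$. The image of $c$ is central in the DGLA $\cL(A)[1]$.
\end{proposition}
\begin{proof}
For $n\ge1$, a cochain $f\co A^{\ten n}\to P/I^k$ has a unique $\Omega$-linear extension $\tilde f$ to $P^{\ten_\Omega n}=\Omega\ten A^{\ten n}$. We claim that $f$ is polydifferential if and only if $\tilde f$ factors through $(P/I^r)^{\ten_\Omega n}$ for some $r$.

The ideal $I_n:=\ker(\Omega\ten A^{\ten n}\to A)$ is generated by the $n$ copies of $I$, so the second condition says that $\tilde f$ kills a power of $I_n$. Let $S:=\Omega\ten A\ten A^{\ten n}$ act on cochains, with $\Omega\ten A=P$ multiplying values and $A^{\ten n}$ multiplying arguments. The two conditions say that $f$ is annihilated by a power of $J_n$, or of $I_n$, respectively. They are equivalent because $I^k$ acts as zero and
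\[
 IS+J_nS=\ker(S\to A)=IS+I_nS.
\]

Thus $\cL(A)$ is the normalised Hochschild complex of the commutative algebra $\{P/I^k\}_k$ in pro-$\Omega$-modules. Its operations are defined, and their identities proved, by the usual formulae. The map from $\cD(A)$ is extension of scalars from $R$ to $\Omega$, so it preserves them. As $F_p\cL(A)=\Lim_kF_p\cD(A,P/I^k)$, the quasi-isomorphisms are given by Lemmas \ref{HKR} and \ref{poincare}. Finally, $\Omega$-linearity and normalisation give
\[
 [\tilde f,c(\alpha)]=\sum\pm\tilde f(\ldots,\alpha,\ldots)=\sum\pm\alpha\,\tilde f(\ldots,1,\ldots)=0.\qedhere
\]
\end{proof}

By Lemma \ref{HKR}, the towers $\cD^n(A,P/I^k)$ and their $b$-cohomology have surjective transition maps, so
\begin{equation}\label{HL}
 \H^p(\cL(A),b)=\Lim_k\hHom_A(\Omega^p_A,P/I^k).
\end{equation}
These are the continuous $\Omega$-linear multiderivations of $\{P/I^k\}_k$, with their wedge product and Schouten bracket.

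\subsection{Quantisations}

\begin{definition}\label{gdef}
For $K$ any of $\CC(A)$, $\cD(A)$, $\cL(A)$, define DGLAs
\[
 \fg(K):=\prod_{p\ge0}F_pK\,\hbar^{p-1}[1],\qquad \Pol(K):=\prod_{p\ge0}\H^p(K,b)\,\hbar^{p-1}[1-p].
\]
In each, let $\tilde F^r$ be the product of the terms with $p\ge r$. Then $\fp(K):=\tilde F^2\fg(K)$ and $\tilde F^2\Pol(K)$ are pro-nilpotent. Define ideals $G^j\fg:=\hbar^j\fg$ and $G^j\fp:=\fp\cap G^j\fg$, with $G^\infty:=0$. Define an involution of $\fg(K)$ by $x^*(\hbar):=i(x)(-\hbar)$, and denote invariants by a superscript $sd$.
\end{definition}

Note that $G^j\fg\subset\fp$ for $j\ge2$. We write $\Pol(A)$ for $\Pol(\CC(A))=\Pol(\cD(A))$. The following are the spaces defined in \cite[\S1]{Pri2}.

\begin{definition}\label{QPdef}
The spaces of $0$-shifted Poisson structures, of quantisations, and of self-dual quantisations are
\begin{gather*}
 \cP(A,0):=\mmc(\tilde F^2\Pol(A)),\\
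 Q\cP(A,0):=\mmc(\fp),\qquad Q\cP(A,0)^{sd}:=\mmc(\fp^{sd}),
\end{gather*}
where $\fp=\fp(\CC(A))$. We also set $Q\cP(A,0)/G^j:=\mmc(\fp/G^j)$, and likewise in the self-dual case.
\end{definition}

By Proposition \ref{jetprop}, using $\cL(A)$ instead of $\CC(A)$ changes the spaces of quantisations only by canonical weak equivalences. By Lemma \ref{poincare} and \eqref{HL}, $\Pol(A)\to\Pol(\cL(A))$ is a filtered quasi-isomorphism, so the same is true of $\cP(A,0)$.

\begin{lemma}\label{classical}
There is a natural $\tilde F$-filtered quasi-isomorphism of DGLAs $\fg(K)/G^1\to\Pol(K)$. The involution $*$ acts as $(-1)^j$ on the cohomology of $\gr_{\tilde F}\gr^j_G\fg(K)$. Consequently $Q\cP(A,0)^{sd}/G^2\to\cP(A,0)$ is a weak equivalence.
\end{lemma}
\begin{proof}
We have $\gr^j_G\fg=\prod_p\gr^F_pK\,\hbar^{p+j-1}[1]$. The surjection $\gr^F_pK\to\H^p(K,b)[-p]$ respects brackets. Its kernel is, up to shift, the cone of the isomorphism $K^{p-1}/\ker b\to bK^{p-1}$, so is acyclic. On $\H^p(K,b)\hbar^{p+j-1}$, the involution acts as $(-1)^{p-1}(-1)^{p+j-1}=(-1)^j$. Taking $j=0,1$ shows that $\fp^{sd}/G^2\to\tilde F^2\Pol(K)$ is a filtered quasi-isomorphism.
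\end{proof}

\begin{definition}
A Poisson structure $\pi=\sum_{p\ge2}\pi_p\hbar^{p-1}$ on $A$ is \emph{non-degenerate} if $\hTot(\Omega^1_A\ten_AA^0)$ is perfect over $A^0$ and contraction with $\pi_2$ gives a quasi-isomorphism
\[
 \pi_2^\sharp\co\hTot(\Omega^1_A\ten_AA^0)\to\hHom_A(\Omega^1_A,A^0).
\]
Such structures form a union of components of $\cP(A,0)$. In any space mapping to $\cP(A,0)$, or to its model $\mmc(\tilde F^2\Pol(\cL(A)))$, we call the points over these components non-degenerate, and use the superscript $\nd$.
\end{definition}

\section{The centre and de Rham power series}\label{centresn}

Until \S\ref{wsn}, we write $\fg:=\fg(\cL(A))$ and $\fp:=\fp(\cL(A))$. Set
\[
 Z_j:=\hbar^{j-1}\DR(A)[1],\qquad Z:=\prod_{j\ge0}Z_j.
\]
The map $c$ sends $Z$ to the centre of $\fg$, and $Z_j$ into $G^j\fg$.

\subsection{The centre computes Poisson cohomology}

Given a Poisson structure $\pi$ on $A$, we suppress $\hbar$ and consider the CDGAs
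\[
 T_\pi:=\prod_q\hHom_A(\Omega^q_A,A)[-q],\qquad T'_\pi:=\prod_q\Lim_k\hHom_A(\Omega^q_A,P/I^k)[-q]
\]
with differential $D_\pi$. Up to shift, these are $\Pol(A)$ and $\Pol(\cL(A))$ twisted by $\pi$. Since $[\pi,-]$ raises $q$, the inclusion $T_\pi\to T'_\pi$ is a quasi-isomorphism by Lemma \ref{poincare}.

The classical anchor map is the CDGA morphism
\[
 \mu\co\Omega\to T_\pi,\qquad a\,\dd f_1\cdots\dd f_p\mapsto a[\pi,f_1]\cdots[\pi,f_p].
\]
Its component from $p$-forms to $q$-vectors is a finite sum of products of the $\pi_r$. It is thus an element of $\hHom_A(\Omega^p_A\ten_A\Omega^q_A,A)$, and vanishes for $q<p$. For each $A$-module $M$, it induces a map
\[
 \mu^{pq}_M\co\hTot(M\ten_A\Omega^p_A)\to\hHom_A(\Omega^q_A,M).
\]
Taking $M=A$ extends $\mu$ to a filtered map $\DR(A)\to T_\pi$. The next lemma is known from \cite{Pri1}; we include a proof.

\begin{lemma}\label{anchor}
If $\pi$ is non-degenerate, then the maps $\mu^{pp}_A$ are quasi-isomorphisms, and hence so is $\mu\co\DR(A)\to T_\pi$.
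\end{lemma}
\begin{proof}
Put $W:=\Omega^1_A\ten_AA^0$. For $i>N_0$, the $A^0$-module $W^i$ is cofibrant and acyclic, hence contractible. Since the cochain degrees of $\pi_2$ are bounded below, the pairing it induces on $W$ factors through $W':=W/W^{>n}$ for some $n\ge N_0$. The map $W\to W'$ is a levelwise homotopy equivalence, and $\hTot W'$ is a cofibrant perfect $A^0$-module with a perfect pairing. Its exterior powers inherit perfect pairings. So $\mu^{pp}_M$ is a quasi-isomorphism when $M$ is an $A^0$-module in a single cochain degree. By exactness, it is one for $M=A/A^{\ge r}$.

It remains to pass to the limit over $r$, along towers of surjections. The source of $\mu^{pp}$ commutes with this limit. For the target, note that $(\Lambda^pW)^i$ is contractible for $i>pN_0$. Hence $\cHom_A(\Omega^p_A,M)^i$ is acyclic for $i<-pN_0$ when $M=A/A^{\ge r}$, and so also when $M=A$. In these cases $\hHom_A(\Omega^p_A,M)$ is quasi-isomorphic to its subcomplex $\prod_{i\ge-pN_0}\cHom_A(\Omega^p_A,M)^i[-i]$, which commutes with the limit.
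\end{proof}

\begin{proposition}\label{centreprop}
If $\Delta\in\fp/G^1$ is a non-degenerate Maurer--Cartan element, then
\[
 c\co Z_j\to(\gr^j_G\fg,D_\Delta)
\]
is a quasi-isomorphism for all $j\ge0$.
\end{proposition}
\begin{proof}
Multiplication by $\hbar^j$ reduces us to $j=0$. By Lemma \ref{classical}, we may replace $\fg/G^1$ with $\Pol(\cL(A))$, and $\Delta$ with its image $\pi$. This image is gauge equivalent to a Poisson structure on $A$. Gauge transformations intertwine the twisted differentials and fix the centre, so we may assume $\pi\in\Pol(A)$. By Lemma \ref{anchor}, it now suffices to show that the two maps
\[
 c,\ \mu\co\DR(A)\to T'_\pi
\]
agree on cohomology.

Consider the completion
\[
 B:=\prod_p\Lim_k\hTot\big((P/I^k)\ten_A\Omega^p_A\big)[-p]
\]
of $\Omega\ten\Omega=P\ten_A\Omega$. The total differential extends to $B$, because the de Rham differential of the second factor lowers $I$-adic order by at most one. The two factors give chain maps $e_1,e_2\co\DR(A)\to B$. Multiplication sends $I^k\cdot(\Omega\ten\Omega^p_A)$ into $\Omega^{\ge k+p}$, so it gives a chain map $m\co B\to\DR(A)$, with $me_1=me_2=\id$. Filtering by $p$ and applying Lemma \ref{poincare} shows that $e_2$ is a quasi-isomorphism. Hence $m$ is one too, and $e_1=e_2$ on cohomology.

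The product of the CDGA maps $c$ and $\mu$ is a chain map $\Omega\ten\Omega\to T'_\pi$. The maps $\mu^{pq}_{P/I^k}$ extend it to $\phi\co B\to T'_\pi$. To see that $\phi$ is still a chain map, take $x\in B$ homogeneous, and fix $q$, $k$ and a cochain degree. The corresponding component of $D_\pi\phi(x)-\phi(Dx)$ depends only on the terms of $x$ with $p\le q$, taken modulo $I^{k+1}$ and in finitely many cochain degrees. On those terms $x$ agrees with an element of $\Omega\ten\Omega$, so the component vanishes. Since $\phi e_1=c$ and $\phi e_2=\mu$, the proof is complete.
\end{proof}

\subsection{The equivalences}

Write $E:=\hbar\,\pd/\pd\hbar$. This is a derivation of $\fg$ which commutes with $D$ and $*$, and preserves $\tilde F$ and $G$.

\begin{definition}\label{cdef}
Let $\eps$ be a variable of degree $1$ with $\eps^2=0$. Define a DGLA
\[
 \fc:=(\fp\oplus\eps\fg)\by Z,
\]
with the $\eps$-linear bracket on the first factor, the zero bracket on $Z$, and differential
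\[
 (x+\eps y,\ z)\mapsto\big(Dx+\eps(Ex-Dy-c(z)),\ Dz\big).
\]
Set $G^j\fc:=(G^j\fp\oplus\eps G^j\fg)\by\prod_{r\ge j}Z_r$.
\end{definition}

The differential satisfies the Leibniz rule because $E$ is a derivation and $c(Z)$ is central. Give weight $n$ to the $\hbar^n$-terms of $\fp$, and weight $n+2$ to the $\hbar^n$-terms of $\eps\fg$ and $Z$. All weights are then positive, and the decreasing filtration by weight makes $\fc$ pro-nilpotent. As $G^j\fc$ has weights at least $j-1$, we have $\mmc(\fc)=\Lim_j\mmc(\fc/G^j)$.

A Maurer--Cartan element $(\Delta+\eps\eta,\theta)$ of $\fc$ consists of a quantisation $\Delta$, a cocycle $\theta$, and an element $\eta$ with $E\Delta=c(\theta)+D_\Delta\eta$. This is equation \eqref{compat}.

\begin{proposition}\label{mainprop}
The projections
\begin{align}
 \mmc(\fc/G^j)^{\nd}&\to\mmc(\fp/G^j)^{\nd} &&(1\le j\le\infty),\label{first}\\
 \mmc(\fc/G^{j+1})^{\nd}&\to\mmc(\fc/G^j)^{\nd}\by\mmc(Z_j) &&(2\le j<\infty)\label{second}
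\end{align}
are trivial fibrations. The same holds with each DGLA replaced by its $*$-invariants.
\end{proposition}
\begin{proof}
Both maps come from filtered surjections of DGLAs with abelian kernel. By Lemma \ref{liftlemma}, we need only check that the twisted kernels are acyclic.

For \eqref{first}, the kernel twisted by $\Delta$ is the cocone of
\[
 c\co\prod_{r<j}Z_r\to(\fg/G^j,D_\Delta).
\]
This map is a quasi-isomorphism by Proposition \ref{centreprop} and completeness of $G$.

For \eqref{second}, we have $G^j\fp=G^j\fg$, so the kernel is $\gr^j_G\fg\oplus\eps\,\gr^j_G\fg$. After twisting by $(\Delta+\eps\eta,\theta)$, its differential is
\[
 x+\eps y\mapsto D_\Delta x+\eps(Ex+[\eta,x]-D_\Delta y).
\]
It is therefore the cocone of the chain endomorphism $E+[\eta,-]$ of $(\gr^j_G\fg,D_\Delta)$. For $z\in Z_j$, centrality gives
\[
 Ec(z)+[\eta,c(z)]=(j-1)c(z).
\]
By Proposition \ref{centreprop}, the endomorphism acts on cohomology as $j-1\ne0$, so its cocone is acyclic.

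Finally, $*$ acts on $\fc$, fixing $\eps$ and multiplying $Z_j$ by $(-1)^j$. After twisting by an invariant element, the invariants of each kernel form a direct summand of an acyclic complex.
\end{proof}

\begin{theorem}\label{localthm}
For $A$ as in Assumption \ref{ass} and $2\le j\le\infty$, there are canonical weak equivalences
\begin{align*}
 Q\cP(A,0)^{\nd}/G^j&\simeq(Q\cP(A,0)^{\nd}/G^2)\by\prod_{2\le r<j}\mmc(\hbar^r\DR(A)[1]),\\
 Q\cP(A,0)^{\nd,sd}&\simeq\cP(A,0)^{\nd}\by\mmc(\hbar^2\DR(A)\brhh[1]),
\end{align*}
whose first components are the natural projections.
\end{theorem}
\begin{proof}
Compose the maps \eqref{second}, taking a limit if $j=\infty$, and then apply \eqref{first} at level $2$. Together with \eqref{first} at level $j$, this shows that both maps in
\begin{equation}\label{zigzag}
 \mmc(\fp/G^j)\leftarrow\mmc(\fc/G^j)\to\mmc(\fp/G^2)\by\prod_{2\le r<j}\mmc(Z_r)
\end{equation}
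are trivial fibrations over the non-degenerate components. Multiplication by $\hbar$ identifies $Z_r$ with $\hbar^r\DR(A)[1]$, so Proposition \ref{jetprop} gives the first equivalence.

For the second, take $*$-invariants and $j=\infty$. Then $Z_r^{sd}$ is $Z_r$ for $r$ even and $0$ for $r$ odd, while $\mmc(\fp^{sd}/G^2)\simeq\cP(A,0)$ by Lemma \ref{classical}.
\end{proof}

\subsection{The maps defined by an associator}\label{wsn}

The equivalences in \cite{Pri2} are realised by maps depending on a Levi decomposition $w$ of the Grothendieck--Teichm\"uller group, or equivalently on an associator. We now check that those particular maps are equivalences. Formality is needed here only to define them.

The definitions of \cite[\S\S2.2--2.3]{Pri2} attach to $w$ a filtered dg Gerstenhaber algebra $K_w$, with a map $A\to F_0K_w$. It is equivalent to $\CC(A)$ as a filtered shifted DGLA, and its associated graded is equivalent to the Gerstenhaber algebra of polyvectors. Put $\fp_w:=\fp(K_w)$, so that $Q\cP_w(A,0):=\mmc(\fp_w)\simeq Q\cP(A,0)$. For $\Delta\in\fp_w^1$, let
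\[
 \mu_w(-,\Delta)\co\DR(A)\brh\to T:=\prod_{p\ge0}F_pK_w\hbar^p
\]
be the continuous $\hbar$-linear multiplicative map with $a\,\dd f\mapsto a[\Delta,f]$. It sends $\tilde F^p\DR(A)\brh:=\prod_rF^{p-r}\DR(A)\hbar^r$ into $\tilde F^pT:=\prod_{q\ge p}F_qK_w\hbar^q$.

The space $G\Sp(A,0)$ consists of the components of $\mmc(\tilde F^2\DR(A)\brh[1])$ with symplectic constant term. It is cofiltered by powers of $\hbar$, and
\begin{equation}\label{GSp}
 G\Sp(A,0)/G^j\simeq(G\Sp(A,0)/G^2)\by\prod_{2\le r<j}\mmc(\hbar^r\DR(A)[1]).
\end{equation}
The space $Q\Comp_w(A,0)$ is the homotopy vanishing locus of $\mu_w(\omega,\Delta)-\hbar E\Delta$. A model for it is given by triples, with coefficients in forms on simplices, consisting of a Maurer--Cartan element $\Delta\in\fp_w$, a $2$-cocycle $\omega\in\tilde F^2\DR(A)\brh$, and $\eta\in\fp_w^0$ with
\begin{equation}\label{wcompat}
 E\Delta=\hbar^{-1}\mu_w(\omega,\Delta)+D_\Delta\eta.
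\end{equation}
When $\Delta$ is non-degenerate, the leading term of this equation makes $\omega$ symplectic.

\begin{proposition}\label{wprop}
For $2\le j\le\infty$, the projection
\[
 Q\Comp_w(A,0)^{\nd}/G^j\to Q\cP_w(A,0)^{\nd}/G^j
\]
is a weak equivalence. So are the resulting maps
\begin{align*}
 Q\cP_w(A,0)^{\nd}/G^j&\to(Q\cP_w(A,0)^{\nd}/G^2)\by^h_{G\Sp(A,0)/G^2}(G\Sp(A,0)/G^j),\\
 Q\cP(A,0)^{\nd,sd}&\to\cP(A,0)^{\nd}\by\mmc(\hbar^2\DR(A)\brhh[1]),
\end{align*}
the last of which records the positive even coefficients of $\omega$.
\end{proposition}
\begin{proof}
Let $\nu(\alpha,x)$ be the derivative of $\mu_w(\alpha,-)$ at $\Delta$ in the direction $x$, so
\[
 \nu(a\,\dd f_1\cdots\dd f_p,x)=\sum_r\pm a[\Delta,f_1]\cdots[x,f_r]\cdots[\Delta,f_p].
\]
Checking on the generators $a$ and $\dd a$ gives, for any $\Delta$ of degree $1$,
\[
 D_\Delta\mu_w(\alpha,\Delta)=\mu_w(D\alpha,\Delta)+\nu(\alpha,D\Delta+\tfrac12[\Delta,\Delta]).
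\]
This identity says that the triples above are the Maurer--Cartan elements of an $L_\infty$-algebra
\[
 \fc_w=(\fp_w\oplus\eps\fp_w)\by\tilde F^2\DR(A)\brh[1],
\]
defined like $\fc$, with the Taylor coefficients of $\hbar^{-1}\mu_w$ in place of $c$. Its quotients by $\tilde F$ are nilpotent. Surjections of nilpotent $L_\infty$-algebras induce Kan fibrations \cite{Get}, so Lemma \ref{liftlemma} applies with the same proof. We examine the two kernels of Proposition \ref{mainprop}.

The first is, up to shift, the cone of $\mu_w(-,\Delta)\co\tilde F^2\DR(A)\brh\to\tilde F^2T$ modulo $G^j$. On $\gr_{\tilde F}\gr_G$ this map is given by the maps $\mu^{pp}_A$, so the kernel is acyclic by Lemma \ref{anchor}. For the same reason, $\mu_w\co\DR(A)\to(T/\hbar T,D_\Delta)$ is a quasi-isomorphism.

After division by $\hbar^{j-1}$, the second kernel is, up to shift, the cone of the chain endomorphism $(j-1)+\Psi$ of $(T/\hbar T,D_\Delta)$, where
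\[
 \Psi:=E+[\eta,-]-\hbar^{-1}\nu(\omega,-).
\]
Each term of $\Psi$ is a derivation of the product, and $\Psi(a)=[\eta,a]$ for $a\in A$. Put $\iota:=\nu(-,\eta)$, so $\iota(a)=0$ and $\iota(\dd a)=[\eta,a]$. Then $\Psi\mu_w$ and $D_\Delta\iota+\iota D$ are continuous derivations along $\mu_w$ which commute with the differentials and agree on $A$. They are therefore equal. So $\Psi$ vanishes on cohomology, and the kernel is acyclic for $j\ge2$. In view of \eqref{GSp}, the first two equivalences now follow as in Theorem \ref{localthm}.

For the third, Lemma \ref{classical} shows that $\gr_G^j\fp^{sd}$ is filtered acyclic for $j$ odd, and filtered quasi-isomorphic to $\gr_G^j\fp$ for $j$ even. Thus $Q\cP^{sd}/G^{j+1}\to Q\cP^{sd}/G^j$ is an equivalence for $j$ odd, and a homotopy pullback of $Q\cP/G^{j+1}\to Q\cP/G^j$ for $j$ even. By the second equivalence, each even step $j\ge2$ contributes a factor $\mmc(\hbar^j\DR(A)[1])$ over the non-degenerate components. Now take the limit over $j$.
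\end{proof}

We neither use nor claim that these parametrisations agree with those of Theorem \ref{localthm}.

\section{Quantisation for derived Artin stacks}\label{stacksn}

Nothing was chosen in constructing \eqref{zigzag}, so it only remains to check that it has the functoriality used to define the global spaces.

\subsection{Diagrams}

A morphism $A\to A'$ of cofibrant stacky CDGAs is \emph{homotopy formally \'etale} if $\Omega^1_A\ten_AA'^0\to\Omega^1_{A'}\ten_{A'}A'^0$ induces a pro-quasi-isomorphism on the towers of total complexes of brutal cochain truncations. By a \emph{string} we mean a diagram
\[
 A=(A(0)\to\cdots\to A(m))
\]
of homotopy formally \'etale surjections between stacky CDGAs satisfying Assumption \ref{ass}.

\begin{definition}
Let $\Theta$ assign a simplicial set or a complex to each string, functorially for restriction along order-preserving maps $[m']\to[m]$. Call $\Theta$ \emph{admissible} if
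\begin{enumerate}
\item[(a)] $\Theta(A)\to\Theta(A(0))$ is a weak equivalence for every string $A$, and
\item[(b)] $\Theta(A(0)\to A(1))\to\Theta(A(1))$ is a weak equivalence whenever $A(0)\to A(1)$ is one.
\end{enumerate}
\end{definition}

We use the following foundations from \cite[\S\S2--3]{Pri1}, none of which concerns quantisation.
\begin{enumerate}
\item[(F1)] The complex $\DR(A):=\DR(A(0))$ is admissible. So is the complex $\hHom_A(\Omega^p_A,A)$ of compatible families of $p$-vectors on the $A(r)$; see \cite[Lemma 3.26]{Pri1}.
\item[(F2)] An admissible space-valued $\Theta$ determines an $\infty$-functor $\oR\Theta$ on stacky CDGAs as above and homotopy formally \'etale morphisms, with $\oR\Theta(A)\simeq\Theta(A)$. It is obtained from the left fibration $[m]\mapsto\coprod_A\Theta(A)$ by inverting weak equivalences, so is natural in $\Theta$.
\item[(F3)] Let $R$ lie in non-negative chain degrees. A strongly quasi-compact derived Artin $N$-stack $\fX$ over $R$ has a hypergroupoid presentation $X$. This yields a cosimplicial diagram of \emph{charts} $A_n$ satisfying Assumption \ref{ass}, with homotopy formally \'etale structure maps. In the notation of \cite{Pri1}, $A_n$ is a cofibrant model for $D^*O(X^{\Delta^n})$.
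\end{enumerate}

For a string $A$ and $K=\CC$, $\cD$ or $\cL$, let $K(A)\subset\prod_rK(A(r))$ consist of the families of cochains intertwined by the maps $A(r)\to A(r+1)$, or by the induced maps $P(r)\to P(r+1)$ in the case of $\cL$. This condition is preserved by the differentials, the bracket and $i$. The complex $\DR(A)$ maps to the centre of $\cL(A)$. Definitions \ref{gdef}, \ref{QPdef} and \ref{cdef} therefore extend to strings, with $\Pol(A)$ formed from the complexes in (F1). For $K=\CC$, this is the definition in \cite[\S3.1]{Pri2}.

\begin{lemma}\label{stringlemma}
For a string $A$, the maps $\CC(A)\leftarrow\cD(A)\to\cL(A)$ are quasi-isomorphisms on each $F_p$. The spaces in Definition \ref{QPdef} and in \eqref{zigzag}, and their self-dual versions, are admissible.
\end{lemma}
\begin{proof}
The complex $F_pK(A)$ is the iterated fibre product of the diagrams
\[
 F_pK(A(r))\to F_pK_{r,r+1}\leftarrow F_pK(A(r+1)),
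\]
where $K_{r,r+1}:=K(A(r),A(r+1))$ for $K=\CC,\cD$, and
\[
 \cL_{r,r+1}:=\Lim_k\cD\big(A(r),P(r+1)/I(r+1)^k\big).
\]
The left-hand maps are surjective. For $\CC$ and $\cD$, this is the exactness in Lemma \ref{HKR}. For $\cL$, note also that $I(r)^k\to I(r+1)^k$ is surjective. The kernels of $P(r)/I(r)^k\to P(r+1)/I(r+1)^k$ thus form a tower of surjections, and surjectivity passes to the limit.

These are therefore homotopy fibre products. The comparison maps are termwise quasi-isomorphisms by Lemmas \ref{HKR} and \ref{poincare}; for the middle terms, apply the latter to the functor $F_p\cD(A(r),-)$ on $A(r+1)$-modules. This proves the first statement.

In the same way, $\gr^F_p\CC(A)\to\hHom_A(\Omega^p_A,A)[-p]$ is a quasi-isomorphism. By (F1), all the complexes $F_pK(A)$ and $F_pK(A)/F_qK(A)$ are then admissible. The graded pieces of our pro-nilpotent DGLAs are built from these and from the complexes in (F1) by shifts, finite extensions and $*$-invariants. Since $\mmc$ sends filtered quasi-isomorphisms to weak equivalences, the second statement follows.
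\end{proof}

\subsection{Global quantisations}

\begin{definition}
For $\fX$ as in (F3) and $\Theta$ admissible, set
\[
 \Theta(\fX):=\holim_{n\in\Delta}\oR\Theta(A_n).
\]
A point is non-degenerate if its image on each chart is so.
\end{definition}

This is how $\cP(\fX,0)$, $Q\cP(\fX,0)$ and their variants are defined in \cite{Pri1} and \cite[\S3.3]{Pri2}. Similarly, $\DR(\fX)=\holim_n\DR(A_n)$.

\begin{theorem}\label{globalthm}
Let $\fX$ be a strongly quasi-compact derived Artin $N$-stack over $R$. For $2\le j\le\infty$, there are canonical weak equivalences
\begin{align*}
 Q\cP(\fX,0)^{\nd}/G^j&\simeq(Q\cP(\fX,0)^{\nd}/G^2)\by\prod_{2\le r<j}\mmc(\hbar^r\DR(\fX)[1]),\\
 Q\cP(\fX,0)^{\nd,sd}&\simeq\cP(\fX,0)^{\nd}\by\mmc(\hbar^2\DR(\fX)\brhh[1]),
\end{align*}
whose first components are the natural projections, and whose construction involves no associator. Moreover, for each Levi decomposition $w$, the three maps of Proposition \ref{wprop} are weak equivalences with $\fX$ in place of $A$.
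\end{theorem}
\begin{proof}
The maps in \eqref{zigzag}, their self-dual versions, the comparison maps between $\CC$, $\cD$ and $\cL$, and the map $Q\cP^{sd}/G^2\to\cP$ are all defined on strings and commute with restriction. By Lemma \ref{stringlemma} and (F2), they are natural transformations of $\infty$-functors, so they induce maps on $\fX$, compatibly with change of presentation.

The homotopy fibre of any of these maps over a non-degenerate point is the homotopy limit of the corresponding homotopy fibres on the charts $A_n$. Those are contractible by the proof of Theorem \ref{localthm}. The maps are therefore equivalences on non-degenerate components.

For a complex $V$, the space $\mmc(V[1])$ is naturally equivalent to the Dold--Kan space of $\tau^{\le0}(V[2])$, so its formation commutes with homotopy limits. This identifies the de Rham factors. The last statement follows in the same way, by applying Proposition \ref{wprop} on each chart.
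\end{proof}

The last statement of the theorem is \cite[Theorem 3.13]{Pri2} as it is formulated there.

\begin{corollary}
Every $0$-shifted symplectic structure on $\fX$ has a canonical self-dual quantisation. The space of its self-dual quantisations has
\[
 \pi_n\cong\hbar^2\H^{2-n}(\DR(\fX))\brhh\qquad(n\ge0).
\]
\end{corollary}
\begin{proof}
The space of $0$-shifted symplectic structures is canonically equivalent to $\cP(\fX,0)^{\nd}$ by \cite[Theorem 3.33]{Pri1}. Take the homotopy fibre of the second equivalence of Theorem \ref{globalthm} over the corresponding Poisson structure. The zero power series gives the canonical point.
\end{proof}

\begin{remark}
Our spaces of quantisations are those of \cite{Pri2}, so their interpretation is unchanged. In particular, \cite[Proposition 3.11]{Pri2}, which is independent of the existence question, turns each self-dual quantisation into an anti-involutive curved $A_\infty$ deformation of the dg category of perfect complexes on $\fX$.
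\end{remark}

\end{document}
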